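\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Lie invariant Frobenius lifts]{Lie invariant Frobenius lifts\\ modulo all powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G07, Secondary: 11F33, 11G10, 14L15}

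\begin{abstract}
We prove that, for every prime $p$ and every $m$, each affine open set of an ordinary elliptic curve carries a Frobenius lift that is Lie invariant mod $p^m$ in the sense of Buium. This was known for $m=1$ and, under restrictions on the prime, the curve and the open set, for $m=2$. The eigenvalue is the $\delta$-modular function $f_{\partial}$. More generally, a smooth group scheme with connected reduction has such lifts exactly when its reduction is an ordinary semi-abelian variety; this proves a conjecture of Buium on abelian schemes. On an abelian scheme the congruence can be made an equality only for the canonical lift. For every other ordinary abelian scheme we determine the least order of the poles that Lie invariance mod $p^m$ forces.
\end{abstract}

\maketitle

\section{Introduction}

On a complex elliptic curve, translation invariance of a vector field can be tested on any non-empty Zariski open set. It suffices that the Lie derivative along the field annihilate the invariant $1$-form $\omega$, and the field then has no poles. Buium \cite{B1} studied an arithmetic version of this test, in which Frobenius lifts take the place of vector fields. It arose from his work with Previato on the arithmetic Euler top \cite{BP1,BP2}.

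Let $R$ be the Witt ring of an algebraically closed field $k$ of characteristic $p$. Let $\cE$ be an elliptic curve over $R$ and let $E$ be the complement of its zero section. A Frobenius lift $\phi$ on an open set of the $p$-adic completion $\widehat{\cE}$ is called \emph{Lie invariant mod $p^m$}, with \emph{eigenvalue} $\lambda\in R$, if
\begin{equation}\label{intro}
\frac{\phi^*}{p}\omega\equiv\lambda\omega \pmod{p^m}.
\end{equation}
It is called \emph{Lie invariant} if equality holds.

For $p\geq 5$, Buium proved that \eqref{intro} can be solved for $m=1$ exactly when $\cE$ has ordinary reduction, and that it can then be solved on $\widehat E$. His main result \cite[Theorems 1.2 and 3.4]{B1} treats $m=2$ under three restrictions: $p\geq 13$ and $p\not\equiv 11$ mod $12$; the $j$-invariant mod $p$ avoids a finite set; and the $2$-torsion sections are removed from $E$. The primes $11,13,17$ are handled there for all ordinary $j$-invariants by computation. Buium asked whether the restrictions are needed, and left the case $m\geq 3$ open. We know of no later progress on these questions. Our first result removes all three restrictions and covers every $m$.

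\begin{thm}\label{A}
Let $p$ be any prime and let $\cE$ have ordinary reduction. There is a $\lambda\in R^{\times}$ such that, for every $m\geq 1$, some Frobenius lift on $\widehat E$ is Lie invariant mod $p^m$ with eigenvalue $\lambda$.
\end{thm}

One would like to let $m$ tend to infinity. In general this is impossible, because the classical phenomenon reappears in the limit.

\begin{thm}\label{B}
A Frobenius lift on a non-empty open set of $\widehat{\cE}$ is Lie invariant if and only if it extends to $\widehat{\cE}$. Such a lift therefore exists if and only if $\cE$ is a Serre--Tate canonical lift.
\end{thm}

The two theorems are reconciled by the growth of poles. If Frobenius lifts to $\cE$ mod $p^{\nu}$ and no further, and if $m\geq\nu$, then the least possible order of a pole of a lift satisfying \eqref{intro} is exactly $p^{m-\nu+1}$. Pole orders are defined in Section \ref{poles}, and the precise statement is Theorem \ref{sharp}.

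Theorem \ref{A} also holds in families. On the universal ordinary curve the eigenvalue is the reciprocal $f_{\partial}$ of the $\delta$-modular function $f^{\partial}$ of \cite{Barcau,book}. Thus the two deformations of the Hasse polynomial whose comparison was proposed in \cite{B1} agree mod $p^2$; see Theorem \ref{universal} and Remark \ref{compare}.

Condition \eqref{intro} makes sense on any smooth group scheme, with $\omega$ a basis of the left invariant forms and $\lambda$ a matrix. In the introductions of \cite{B1,B2} it is conjectured that every ordinary abelian scheme has an open set with a Frobenius lift that is Lie invariant mod $p$. In \cite{B2} it is shown that a connected linear group over a number field, other than a torus, has no such lift at all but finitely many primes. We obtain a complete classification, one prime at a time.

\begin{thm}\label{C}
Let $G$ be a smooth group scheme over $R$ with connected reduction $\ov G$. If $\ov G$ is an ordinary semi-abelian variety then, for every $m$, every affine open set of $\widehat G$ has a Frobenius lift that is Lie invariant mod $p^m$. Otherwise no non-empty open set of $\widehat G$ has a Frobenius lift that is Lie invariant mod $p$.
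\end{thm}

Theorem \ref{B} and the statement on poles will be proved for abelian schemes of any dimension. We also answer a question of \cite{BP1} on the Euler top (Corollary \ref{euler}) and a question of \cite{B1} on the determinant that governs the construction given there (Proposition \ref{Psi}).

Our strategy is the following. In \cite{B1}, condition \eqref{intro} is written as a differential equation for $\phi(x)$, which is non-linear once $m\geq 3$. We use the group law instead. Modulo $p^m$, and after an \'etale extension of the base, an ordinary group $G$ of dimension $g$ contains $\mu_{p^m}^g$, and the two groups have the same Lie algebra. Eigenfunctions $u_1,\dots,u_g$ of this subgroup are local coordinates whose logarithmic differentials are invariant mod $p^m$. Hence $u_i\mapsto u_i^p$ solves the problem locally. The obstruction to solving it on a whole affine open set lies in a module over the ring of invariants of $\mu_{p^m}^g$, and it vanishes because it vanishes locally. Finally, two solutions differ by functions whose differentials are divisible by $p^m$. This gives the results on poles, and Theorem \ref{B} follows from them.

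Several ingredients are well known. Trivializing the invariant forms by means of $\mu_{p^m}$ is the device behind the Igusa tower \cite{Katz1}. The independence of $\phi^*/p$ from $\phi$, on closed forms modulo exact ones, is basic to crystalline theory. The cohomological counterpart of our existence theorem is Katz's description of unit root crystals through formal expansions \cite{Katz2}, developed further in \cite{BV}. Our formula for the eigenvalue is a congruence of Atkin--Swinnerton-Dyer type, as in \cite{Katz2,SB,BV}, and we claim no novelty for congruences of that kind. The negative half of Theorem \ref{C} borrows from \cite{B2} the idea of restricting to an additive subgroup.

Section 2 fixes the terminology, Section 3 contains the precise statements, and Section 4 contains the proofs.

\section{Main concepts}

\subsection{Frobenius lifts}
The prime $p$ is arbitrary unless we say otherwise. The letter $S$ denotes a $p$-torsion free, $p$-adically complete ring, not necessarily Noetherian, with a \emph{Frobenius lift} $\phi$, that is, an endomorphism inducing the $p$-th power map on $S/pS$. An example is $R=W(k)$. We put $\delta u=(\phi(u)-u^p)/p$. For rings and schemes a subscript $n$ denotes reduction mod $p^n$. A bar denotes reduction mod $p$.

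A \emph{smooth formal scheme} $X$ over $S$ is a compatible system of smooth, separated, finitely presented $S_n$-schemes $X_n$. Its open sets are those of $\ov X$. If $U=\Spf B$ is an affine open set, then $B$ is $p$-torsion free and $\Omega_B:=\varprojlim\Omega_{B_n/S_n}$ is a finitely generated projective $B$-module. Frobenius lifts on $U$ are always required to extend the one on $S$. By smoothness they exist, and any Frobenius lift on $U_n$ is the reduction of one on $U$. If $u_1,\dots,u_g$ are \'etale coordinates, there is a unique Frobenius lift with $u_i\mapsto u_i^p$.

A Frobenius lift $\phi$ on $U$ defines an additive, $\phi$-semilinear operator $\frac{\phi^*}{p}$ on $\Omega_B$:
\begin{equation}\label{divided}
\frac{\phi^*}{p}(a\,db)=\phi(a)\,(b^{p-1}db+d\delta b).
\end{equation}
Its reduction mod $p^m$ depends only on $\phi$ mod $p^{m+1}$. We write $X^{\phi}$ for the base change of $X$ along $\phi:S\to S$. Giving a Frobenius lift on an open set $U\subset X$ amounts to giving an $S$-morphism $\phi_{/S}:U\to X^{\phi}$ that lifts the relative Frobenius.

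\subsection{$\delta$-modular functions}\label{modular}
Here $p\geq 5$, and the terminology is that of \cite{B1}. Put
$$f=x^3+z_4x+z_6,\qquad \Delta=4z_4^3+27z_6^2.$$
For odd $n\geq 1$ let $H_n\in\bZ[z_4,z_6]$ be the coefficient of $x^{n-1}$ in $f^{(n-1)/2}$. It is homogeneous of degree $n-1$ when $z_4,z_6$ have degrees $4,6$. We have $H_1=1$, and $H:=H_p$ is the \emph{Hasse polynomial}. It is classical that $H$ mod $p$ has no repeated factor, is prime to $\Delta$, and is divisible by $z_6$ exactly when $p\equiv 3$ mod $4$; see \cite[\S 1]{Serre} and \cite[V.4]{Silverman}. Set
$$M_H=\bZ_{(p)}[z_4,z_6,\Delta^{-1},H^{-1}],\qquad M_H^1=M_H[z_4',z_6'].$$
Let $\bS$ be the $p$-adic completion of $M_H[z_4',z_6',z_4'',z_6'',\dots]$, with the Frobenius lift determined by $\delta z_i^{(r)}=z_i^{(r+1)}$. We denote by $E_{\bS}$ the affine curve $y^2=f$ over $\bS$, with the form $\omega=dx/y$.

The \emph{weak weight} is the grading of $M_H^1$ in which $z_4,z_6,z_4',z_6'$ have degrees $4,6,4p,6p$. Elements of $M_H+M_H\,pz_4'+M_H\,pz_6'$ are called \emph{quasi linear and tangential}. An element $F\in\widehat{M^1_H}$ is evaluated at $a,b\in R$ with $(\Delta H)(a,b)\in R^{\times}$ by substituting $a,b,\delta a,\delta b$ for the variables. It has \emph{weight} $\phi-1$ if
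$$F(c^4a,c^6b)=\phi(c)c^{-1}F(a,b)$$
for all such $a,b$ and all $c\in R^{\times}$. Its \emph{$\delta$-Fourier expansion} is its value on the Tate curve, with the canonical differential, over the completion of $\bZ_p((\mathsf q))[\mathsf q',\mathsf q'',\dots]$. By \cite{Barcau,book}, there is a unique element $f^{\partial}\in\widehat{M^1_H}$ of weight $\phi-1$ whose $\delta$-Fourier expansion is $1$. It is congruent to $H$ mod $p$, and its reciprocal is denoted by $f_{\partial}$.

\subsection{Group schemes}
Let $G$ be a \emph{smooth group} over $S$, by which we mean a group object among smooth formal schemes. We assume that $G$ has relative dimension $g$ and that its module of left invariant $1$-forms has a basis, written as a column $\omega$. If $G$ is commutative we also consider $G$-torsors $X$. The basis of $\Lie G$ dual to $\omega$ acts on $X$ by vector fields $\epsilon_1,\dots,\epsilon_g$, and the column of $1$-forms on $X$ dual to these is again denoted by $\omega$.

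\begin{definition}
A Frobenius lift on an open set of $G$, or of $X$, is \emph{Lie invariant mod $p^m$} with \emph{eigenvalue} $\lambda$ if \eqref{intro} holds, where $\lambda$ is a $g\times g$ matrix over $S$. It is \emph{Lie invariant} if $\frac{\phi^*}{p}\omega=\lambda\omega$ for some such $\lambda$.
\end{definition}

An \emph{ordinary semi-abelian variety} over an algebraically closed field is an extension of an ordinary abelian variety by a torus. It is commutative, and its formal group is a power of the formal multiplicative group. We call $G$ \emph{ordinary} if it is commutative and all geometric fibres of $\ov G$ are ordinary semi-abelian varieties.

\subsection{Polar divisors}\label{poles}
Let $G$ be an ordinary group over $R$ and let $\phi$ be a Frobenius lift on a non-empty open set $U$. We say that $\phi$ \emph{extends mod $p^n$} if its reduction extends to a Frobenius lift on $G_n$. Such an extension is unique, and it always exists for $n=1$.

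Suppose that $\phi$ does not extend to $G$. Then there is a largest $n=n(\phi)$ such that $\phi$ extends mod $p^n$. On a non-empty affine open set $V\subset G$ choose a Frobenius lift $\psi$ congruent to $\phi$ mod $p^n$ on $U\cap V$. The reduction of $(\phi-\psi)/p^n$ is a derivation along the Frobenius, so it has the form
$$b\mapsto\sum_{i=1}^g h_i\cdot(\epsilon_ib)^p$$
for rational functions $h_i$ on $\ov G$. Another choice of $\psi$ changes the $h_i$ by regular functions on $\ov V$. The \emph{polar divisor} $\Pol(\phi)$ is the least effective divisor on $\ov G$ that bounds the poles of the $h_i$ on each $\ov V$. It is non-zero, since otherwise $\phi$ would extend mod $p^{n+1}$.

\section{Main results}

We begin with existence, over an arbitrary base. Theorem \ref{A} is a special case.

\begin{thm}\label{main}
Let $G$ be an ordinary group over $S$. There is a matrix $\Lambda\in GL_g(S)$, depending only on $(G,\omega)$, such that the following hold for every $G$-torsor $X$, every affine open set $U\subset X$ and every $m\geq 1$.

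1) Some Frobenius lift on $U$ is Lie invariant mod $p^m$ with eigenvalue $\Lambda$.

2) If $U\to\Spf S$ is surjective, then every Frobenius lift on $U$ that is Lie invariant mod $p^m$ has eigenvalue congruent to $\Lambda$ mod $p^m$.

\noindent The matrix $\Lambda$ is compatible with base changes that respect the Frobenius lifts.
\end{thm}

For the universal ordinary elliptic curve the eigenvalue is explicit.

\begin{thm}\label{universal}
Let $p\geq 5$. For every $m\geq 1$ there is a Frobenius lift on $\widehat{E_{\bS}}$ that is Lie invariant mod $p^m$ with eigenvalue $f_{\partial}$. Moreover
\begin{equation}\label{ratio}
f_{\partial}\equiv\frac{\phi(H_{p^{m-1}})}{H_{p^m}}\pmod{p^m}.
\end{equation}
This class is represented by an element of $M^1_H$ of weak weight $1-p$ which is a polynomial over $M_H$, of degree less than $m$, in $pz_4'$ and $pz_6'$.
\end{thm}

\begin{remark}\label{compare}
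For $m=2$ the representative is quasi linear and tangential. So \cite[Theorem 3.4]{B1} holds for all $p\geq 5$, on the whole of $E_{\bS}$, and with $H$ in place of the polynomial $\Sigma$ inverted there. By assertion 2) of Theorem \ref{main}, the eigenvalue constructed in \cite{B1} is congruent to $f_{\partial}$ mod $p^2$. In particular it has weight $1-\phi$ mod $p^2$. This answers parts 1) and 4) of \cite[Remark 3.12]{B1}. Explicitly, with $\partial_i=\partial/\partial z_i$,
$$f_{\partial}\equiv\frac{H(z_4^p,z_6^p)}{H_{p^2}}\left(1+p\Big(\frac{\partial_4H}{H}\Big)^pz_4'+p\Big(\frac{\partial_6H}{H}\Big)^pz_6'\right)\pmod{p^2}.$$
The stronger possibility raised in part 4) of that remark is that the eigenvalue is congruent mod $p^2$ to an element of $M_H$ times
$$1-p\,\frac{2z_4^{2p}z_4'+9z_6^pz_6'}{2\Delta^p}.$$
This fails for every $p\geq 5$. Comparing the coefficients of $1$ and $z_6'$ would give $2\Delta\,\partial_6H\equiv-9z_6H$ mod $p$, whereas $\Delta$ is prime to $z_6H$.
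\end{remark}

Over $R$ the hypothesis of Theorem \ref{main} is also necessary. The next statement implies Theorem \ref{C}.

\begin{thm}\label{classif}
Let $G$ be a smooth group over $R$, not assumed commutative, with $\ov G$ connected. The following are equivalent.

1) Some non-empty open set of $G$ has a Frobenius lift that is Lie invariant mod $p$.

2) $\ov G$ is an ordinary semi-abelian variety.

3) $G$ is ordinary.

4) For every $m$, every affine open set of $G$ has a Frobenius lift that is Lie invariant mod $p^m$.
\end{thm}

We turn to equality in \eqref{intro}. Theorem \ref{B} follows from Theorem \ref{classif} and the next result.

\begin{thm}\label{exact}
Let $G$ be an ordinary group over $R$ and let $\phi$ be a Frobenius lift on a non-empty open set. The following are equivalent.

1) $\phi$ is Lie invariant.

2) $\phi$ extends to $G$, and $\phi_{/R}:G\to G^{\phi}$ is a translate of a homomorphism.

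\noindent If $G$ is the completion of an abelian scheme, these conditions hold as soon as $\phi$ extends to $G$, and such a $\phi$ exists if and only if the abelian scheme is the canonical lift of its reduction.
\end{thm}

For the remaining ordinary abelian schemes we have the following bound on poles, together with its converse.

\begin{thm}\label{sharp}
Let $A$ be an abelian scheme over $R$ with ordinary reduction which is not the canonical lift. Then there is a largest integer $\nu$ such that $A_{\nu}$ has a Frobenius lift. For $m\geq\nu$ the following hold.

1) If a Frobenius lift $\phi$ on a non-empty open set of $\widehat A$ is Lie invariant mod $p^m$, then $\Pol(\phi)$ is $p^{m-\nu+1}$ times a non-zero effective divisor.

2) For every ample effective divisor $D$ on $\ov A$ there is a Frobenius lift $\phi$ on the complement of $D$ that is Lie invariant mod $p^m$ and satisfies
$$n(\phi)=\nu,\qquad \Pol(\phi)\leq p^{m-\nu+1}D.$$
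If $D$ is a prime divisor, the inequality is an equality.
\end{thm}

\begin{corollary}\label{degree}
Let $p\geq 5$ and let $E:y^2=x^3+ax+b$ be an affine elliptic curve over $R$ with ordinary reduction and $\nu=1$. Among the Frobenius lifts on $\widehat E$ that are Lie invariant mod $p^m$, the least order of the pole at infinity of $\delta x$ mod $p$ is $p^m+3p$.
\end{corollary}

Next we return to the Euler top. Let $p$ be odd, let $a_1,a_2,a_3\in R$ be distinct mod $p$, and consider the map $\widehat{\mathbb A^3}\to\widehat{\mathbb A^2}$ given by
$$I_1=a_1x_1^2+a_2x_2^2+a_3x_3^2,\qquad I_2=x_1^2+x_2^2+x_3^2.$$
Let $c_1,c_2$ be the coordinates on the target. Where $\prod_i(c_1-a_ic_2)$ is invertible, the projective closures of the fibres form a smooth family of curves of genus one, and $\omega=dx_3/((a_1-a_2)x_1x_2)$ extends to a basis of its global $1$-forms \cite[\S 2]{BP1}. Let $\cB$ be the affine open set over which these curves are ordinary, and let $Y\subset\widehat{\mathbb A^3}$ be its inverse image. Call $c\in\cB(R)$ \emph{admissible} if $\delta c_1=\delta c_2=0$.

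\begin{corollary}\label{euler}
There is a function $\Lambda\in\cO(\cB)^{\times}$ with the following property. For every $m$ there is a Frobenius lift on $Y$, with $\delta I_1=\delta I_2=0$, whose restriction to each admissible fibre $Y_c$ is Lie invariant mod $p^m$ with eigenvalue $\Lambda(c)$.

On the other hand, outside finitely many values of the ratio $(c_1:c_2)$, no non-empty open set of an admissible fibre has a Lie invariant Frobenius lift.
\end{corollary}

The case $m=1$, on the smaller set where $x_1x_2$ is invertible, is \cite[Theorem 6.1]{BP1}. Remark 6.2 of that paper asks whether the congruence can be replaced by an equality. The corollary shows that it cannot, although any finite precision can be reached.

Our last statement answers the question on determinants in \cite[Remark 3.10]{B1}, which was checked there for $p=11,13,17$. The polynomial $\Psi$ is recalled in the proof.

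\begin{proposition}\label{Psi}
Let $p\geq 11$ and let $\Psi=\Psi_{(p+5)/2}$ be the polynomial of \cite[Proposition 4.3]{B1}. Up to a non-zero constant, $\Delta H$ is congruent mod $p$ to $\Psi$ if $p\equiv 1$ mod $4$, and to $z_6\Psi$ if $p\equiv 3$ mod $4$.
\end{proposition}

\section{Proofs}

We first describe how the action on $\omega$ varies with the Frobenius lift. Let $G$ be a commutative smooth group over $S$, let $X$ be a $G$-torsor, and let $U=\Spf B$ be an affine open set of $X$. Choose formal coordinates $T=(T_1,\dots,T_g)$ at the origin of $G$ such that
$$\omega=w(T)\,dT,\qquad w(0)=1,$$
where $w$ is a matrix over $S[[T]]$. Write $w^{\phi}$ for the result of applying $\phi$ to its coefficients. The action of $G$ gives a homomorphism $\alpha:B\to B[[T]]$ such that
\begin{equation}\label{action}
\alpha(b)=b+\sum_i(\epsilon_ib)T_i+\cdots,\qquad \alpha^*\omega=\omega+w(T)\,dT.
\end{equation}
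Given a Frobenius lift $\phi$ on $U$ and a column $h\in B^g$, let $\phi_h$ be the composite of $\alpha$ with the map $B[[T]]\to B$ that equals $\phi$ on $B$ and sends $T$ to $ph$.

\begin{lemma}\label{variation}
Fix a Frobenius lift $\phi$ on $U$.

1) The map $h\mapsto\phi_h$ is a bijection from $B^g$ to the set of Frobenius lifts on $U$. For $n\geq 1$ we have $\phi_h\equiv\phi$ mod $p^n$ if and only if $h\equiv 0$ mod $p^{n-1}$, and
\begin{equation}\label{firstorder}
\phi_{p^{n-1}h}(b)\equiv\phi(b)+p^n\sum_ih_i\,(\epsilon_ib)^p\pmod{p^{n+1}}.
\end{equation}

2) We have
\begin{equation}\label{change}
\frac{\phi_h^*}{p}\omega-\frac{\phi^*}{p}\omega=w^{\phi}(ph)\,dh,
\end{equation}
and the entries of this column lie in $dB$.

3) Suppose that $\phi$ is Lie invariant mod $p^m$. Then $\phi_h$ is Lie invariant mod $p^m$ with the same eigenvalue if and only if $dh\equiv 0$ mod $p^m$.
\end{lemma}

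\begin{proof}
Two morphisms $U\to X^{\phi}$ that agree mod $p$ differ by a unique point of $G^{\phi}(B)$ that is trivial mod $p$. Such points are given by $T=ph$ with $h\in B^g$, and $\phi_h$ is the translate of $\phi$ by this point. Together with the first formula in \eqref{action}, this proves 1).

The second formula in \eqref{action} gives \eqref{change}. Since $G$ is commutative, $\omega$ is closed, and hence so is $w^{\phi}(pT)\,dT$. Give $T_i$ and $dT_i$ degree $1$. The part of degree $j$ of $w^{\phi}(pT)\,dT$ is $p^{j-1}$ times a closed form with coefficients in $S$. By Euler's identity it equals $d\ell_j$, where $\ell_j$ is a column of homogeneous polynomials with coefficients in $(p^{j-1}/j)S$. The numbers $p^{j-1}/j$ lie in $\bZ_p$ and tend to $0$, also when $p=2$. So $\sum_j\ell_j(h)$ converges in $B^g$, and its differential is $w^{\phi}(ph)\,dh$. This proves 2).

Assertion 3) follows from \eqref{change}, because $w^{\phi}(ph)\equiv 1$ mod $p$.
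\end{proof}

The next lemma turns our non-linear problem into a linear one.

\begin{lemma}\label{correction}
Let $\lambda$ be a $g\times g$ matrix over $S$. Suppose that
\begin{equation}\label{uptoexact}
\frac{\phi^*}{p}\omega-\lambda\omega\equiv dh\pmod{p^m}
\end{equation}
for some Frobenius lift $\phi$ on $U$ and some $h\in B^g$. Then $U$ has a Frobenius lift that is Lie invariant mod $p^m$ with eigenvalue $\lambda$.
\end{lemma}

\begin{proof}
Replace $\phi$ by $\phi_{-h}$. By Lemma \ref{variation}, congruence \eqref{uptoexact} then holds with a column $h'\in B^g$ satisfying
$$dh'=\big(1-w^{\phi}(-ph)\big)\,dh.$$
The matrix on the right is divisible by $p$. After $m$ such steps the right hand side of \eqref{uptoexact} is divisible by $p^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m$ and put $q=p^m$.

\medskip

\emph{Step 1: the matrix $\Lambda$.}
Let $K$ be the kernel of the $m$-fold relative Frobenius of $\ov G$. It is finite, locally free and commutative, with geometric fibres isomorphic to $\mu_q^g$. Its Cartier dual is therefore finite \'etale. Hence the scheme of isomorphisms $\mu_q^g\to K$ is a finite \'etale torsor over $\ov S$ under $\Gamma=GL_g(\bZ/q\bZ)$. This torsor lifts uniquely to a finite \'etale $\Gamma$-torsor $\Spec S'$ over $S$. The Frobenius lift of $S$ extends uniquely to $S'$, and the extension commutes with $\Gamma$.

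We use the following theorem \cite[Exp.~IX, Th\'eor\`eme 3.6]{SGA3}. Over an affine base, a homomorphism from a group of multiplicative type to a smooth group scheme lifts across any square-zero thickening of the base, and any two lifts are conjugate. As $G$ is commutative, the tautological embedding over $\ov{S'}$ thus lifts uniquely to a homomorphism
$$\iota:\mu_q^g\longrightarrow G\otimes S'_m.$$
It is a closed immersion, since it is one modulo the nilpotent ideal $(p)$.

Let $\tau_1,\dots,\tau_g$ be the coordinates on $\mu_q^g$. Because $q=0$ in $S'_m$, the invariant forms on $\mu_q^g$ are a free $S'_m$-module with basis $d\log\tau=(d\tau_i/\tau_i)_i$. The entries of $\iota^*\omega$ generate this module, so
$$\iota^*\omega=P\,d\log\tau,\qquad P\in GL_g(S'_m).$$
By the uniqueness of $\iota$, each element of $\Gamma$ multiplies $P$ on the right by a matrix with entries in $\bZ/q\bZ$. Consequently
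\begin{equation}\label{defLambda}
\Lambda^{(m)}:=\phi(P)P^{-1}
\end{equation}
is $\Gamma$-invariant, and so lies in $GL_g(S_m)$. Restricting $\iota$ to $\mu_{q/p}^g$ and reducing mod $p^{m-1}$ shows that $\Lambda^{(m)}\equiv\Lambda^{(m-1)}$ mod $p^{m-1}$. Let $\Lambda\in GL_g(S)$ be the limit. The construction is compatible with base change.

\medskip

\emph{Step 2: local solutions.}
Write $U=\Spf B$, $B'=B\otimes_SS'$ and $U'_m=\Spec B'_m$. Over $S'_m$ the group $\mu_q^g$ is infinitesimal, so its action on $X\otimes S'_m$ through $\iota$ preserves the open set $U'_m$. This action is a grading
$$B'_m=\bigoplus_{\chi\in(\bZ/q\bZ)^g}B^{\chi}.$$
The tangent vector of $\mu_q^g$ given by $\tau_i=1+\varepsilon$ and $\tau_j=1$ for $j\neq i$ acts on $B^{\chi}$ as multiplication by $\chi_i$. These $g$ vectors form the basis of $\Lie(G\otimes S'_m)$ dual to $\eta:=P^{-1}\omega$. Therefore
\begin{equation}\label{graded}
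db=b\sum_{i=1}^g\chi_i\,\eta_i\qquad\text{for }b\in B^{\chi}.
\end{equation}

Since $X$ is a torsor and $\iota$ is a closed immersion, the map $\mu_q^g\times U'_m\to U'_m\times U'_m$ given by projection and action is a closed immersion. On rings it sends $a\otimes b$ to $ab\,\tau^{\chi}$ for $b\in B^{\chi}$. Surjectivity of this ring map says that each $B^{\chi}$ generates the unit ideal of $B'_m$.

Let $u=(u_1,\dots,u_g)$ run over the tuples in which $u_i$ is homogeneous of degree the $i$-th standard basis vector, and put
$$s_u=(u_1\cdots u_g)^q\in B^0.$$
By the above, the $s_u$ generate the unit ideal of $B'_m$. Taking components of degree $0$, we see that they generate the unit ideal of $B^0$.

Consider the open set of $\Spf B'$ where $s_u$ is invertible. Lift $u$ and $P$ to $B'$ and $S'$, keeping the same names. By \eqref{graded} we have $\omega\equiv P\,d\log u$ mod $p^m$ on this set. In particular the $u_i$ are \'etale coordinates there. Let $\psi$ be the Frobenius lift with $\psi(u_i)=u_i^p$. The operator $\frac{\psi^*}{p}$ fixes $d\log u$. It is additive, so it preserves congruences mod $p^m$. Hence
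\begin{equation}\label{local}
\frac{\psi^*}{p}\omega\equiv\phi(P)\,d\log u\equiv\Lambda\omega\pmod{p^m}.
\end{equation}

\medskip

\emph{Step 3: a solution on $U$.}
Let $\cQ$ be the cokernel of $d:B_m\to\Omega_{B_m/S_m}$. Choose any Frobenius lift $\phi$ on $U$, and let $\kappa\in\cQ^g$ be the class of $\frac{\phi^*}{p}\omega-\Lambda\omega$.

The module $\cQ'=\cQ\otimes_SS'$ is the cokernel of $d$ on $B'_m$. By \eqref{graded} the map $d$ is $B^0$-linear. So $\cQ'$ is a $B^0$-module, and $\cQ'[1/s_u]$ is the cokernel of $d$ on $B'_m[1/s_u]$. By assertion 2) of Lemma \ref{variation}, the image of $\kappa$ in $\cQ'[1/s_u]^g$ can be computed with $\psi$ in place of $\phi$. It is therefore zero, by \eqref{local}. The $s_u$ generate the unit ideal of $B^0$, so $\kappa$ vanishes in $(\cQ')^g$. Since $S'$ is faithfully flat over $S$, we get $\kappa=0$. Lemma \ref{correction} now gives 1).

\medskip

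\emph{Step 4: uniqueness of the eigenvalue.}
Let $\lambda$ be the eigenvalue of a Frobenius lift on $U$ that is Lie invariant mod $p^m$. Comparing this lift with the one just constructed, we get from Lemma \ref{variation} a column $h\in B_m^g$ with $(\lambda-\Lambda)P\eta=dh$ over $B'_m$. The entries of $(\lambda-\Lambda)P$ have degree $0$. By \eqref{graded}, the coefficients of $dh$ in the basis $\eta$ have no component of degree $0$. So $\lambda-\Lambda$ vanishes in $B'_m$. Under the hypothesis of 2), this ring is faithfully flat over $S_m$, and $\lambda\equiv\Lambda$ mod $p^m$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Theorem \ref{main}, applied to the projective model of $E_{\bS}$, provides the Frobenius lifts and an eigenvalue $\Lambda\in\bS^{\times}$. It remains to compute $\Lambda$.

The function $t=x/y$ is a parameter at the origin $O$. Write $\omega=\sum_{n\geq 1}c_nt^{n-1}dt$. For odd $n$,
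$$c_n=\operatorname{Res}_O\Big(\frac{y^n}{x^n}\,\frac{dx}{y}\Big)=2\operatorname{Res}_{x=\infty}\frac{f^{(n-1)/2}\,dx}{x^n}=-2H_n.$$
Take an affine open set containing the zero section on which $t$ is an \'etale coordinate, and let $\psi$ be the Frobenius lift on it with $\psi(t)=t^p$. By \'etaleness, $\psi$ acts on expansions in $\bS[[t]]$ through $\phi$ on the coefficients and $t\mapsto t^p$. Thus
$$\frac{\psi^*}{p}\omega=\sum_{n\geq 1}\phi(c_n)\,t^{np-1}dt.$$
By Theorem \ref{main} and Lemma \ref{variation}, this form is congruent mod $p^m$ to $\Lambda\omega$ plus an exact form. In an exact form the coefficient of $t^{p^m-1}dt$ is divisible by $p^m$. Hence
\begin{equation}\label{ASD}
\phi(H_{p^{m-1}})\equiv\Lambda H_{p^m}\pmod{p^m}.
\end{equation}
For $m=1$ this gives $\Lambda\equiv H^{-1}$ mod $p$. By induction it then gives $H_{p^m}\equiv H^e$ mod $p$, where $e=(p^m-1)/(p-1)$. So $H_{p^m}$ is invertible in $\widehat{M_H}$, and
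$$H_{p^m}^{-1}\equiv\sum_{i=0}^{m-1}H^{-e(i+1)}(H^e-H_{p^m})^i\pmod{p^m}.$$
The right hand side lies in $M_H$ and has degree $1-p^m$. The element
$$\phi(H_{p^{m-1}})=H_{p^{m-1}}(z_4^p+pz_4',\,z_6^p+pz_6')$$
has weak weight $p^m-p$, and its terms of degree at least $m$ in $pz_4',pz_6'$ vanish mod $p^m$. This proves all the assertions with $\Lambda$ in place of $f_{\partial}$, and shows that $\Lambda$ is a unit of $\widehat{M_H^1}$.

Replacing $(a,b)$ by $(c^4a,c^6b)$ amounts to keeping the curve and replacing $\omega$ by $c^{-1}\omega$. By \eqref{defLambda} this multiplies $\Lambda$ by $c/\phi(c)$. So $\Lambda^{-1}$ has weight $\phi-1$. On the Tate curve the standard embedding of $\mu_{p^m}$ pulls the canonical differential back to $d\tau/\tau$. There we may take $P=1$, which gives $\Lambda=1$. By the characterization recalled in Section \ref{modular}, $\Lambda^{-1}=f^{\partial}$.
\end{proof}

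\begin{proof}[Proof of Theorem \ref{classif}]
The implication 3) $\Rightarrow$ 4) is Theorem \ref{main}, and 4) $\Rightarrow$ 1) is clear.

Assume 1), with eigenvalue $\lambda$, and let $C$ be the Cartier operator. Formula \eqref{divided} shows that, for any $1$-form $\beta$, the reduction of $\frac{\phi^*}{p}\beta$ is closed and is sent by $C$ to $\ov\beta$. So the entries of $\ov\lambda\,\ov\omega$ are closed and
\begin{equation}\label{cartier}
C(\ov\lambda\,\ov\omega)=\ov\omega.
\end{equation}
This holds on a dense open set, hence on $\ov G$. It follows that $\ov\lambda$ is invertible, that all left invariant $1$-forms on $\ov G$ are closed, and that $C$ acts bijectively on them.

Suppose that $\ov G$ has a closed subgroup $\mathbb G_a=\Spec k[t]$. The entries of $\ov\omega$ restrict to constant multiples of $dt$, not all zero. Since $C$ commutes with pull-back and $C(dt)=0$, this contradicts \eqref{cartier}. By Chevalley's theorem, $\ov G$ is an extension of an abelian variety by a smooth connected affine group. That affine group contains no $\mathbb G_a$, so it is a torus. The global $1$-forms of the abelian quotient embed in the invariant forms of $\ov G$. Thus $C$ is injective on them, which means that the quotient is ordinary. This proves 2).

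Assume 2). We show by induction that $G_n$ is commutative, the case $n=1$ being known. If $G_n$ is commutative, the commutator map of $G_{n+1}$ is given by a morphism
$$c:\ov G\times\ov G\to\Lie\ov G\cong\mathbb G_a^g.$$
On points, $\Lie\ov G$ is the kernel of $G(R_{n+1})\to G(R_n)$. This kernel is central, because the adjoint action of $\ov G$ is trivial. Central commutators are multiplicative in each variable, so $c(\,\cdot\,,y)$ is a homomorphism for each $y\in\ov G(k)$. A semi-abelian variety has no non-zero homomorphism to $\mathbb G_a$. Hence $c=0$, and 3) follows.
\end{proof}

We now study poles. In the next two statements $G$ is an ordinary group over $R$. By Theorem \ref{main}, all Frobenius lifts on non-empty open sets of $G$ that are Lie invariant mod $p^m$ have the same eigenvalue mod $p^m$. Powers of columns are taken entry by entry.

\begin{lemma}\label{powers}
Let $V\subset G$ be a non-empty affine open set and let $\psi$ be a Frobenius lift on $V$ that is Lie invariant mod $p^m$. Let $1\leq j\leq m$ and $r=p^{m-j+1}$.

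1) If $h\in\cO(V)^g$ and $\psi_{p^{j-1}h}$ is Lie invariant mod $p^m$, then $\ov h=b^r$ for some $b\in\cO(\ov V)^g$.

2) For every $c\in\cO(V)^g$ the lift $\psi_{p^{j-1}c^r}$ is Lie invariant mod $p^m$.
\end{lemma}

\begin{proof}
By assertion 3) of Lemma \ref{variation}, $\psi_{p^{j-1}h}$ is Lie invariant mod $p^m$ exactly when $dh\equiv 0$ mod $r$. This gives 2). For 1), expand $h$ in local coordinates $t_1,\dots,t_g$ at an $R$-point of $V$. The congruence $dh\equiv 0$ mod $r$ forces the expansion of $\ov h$ to have entries in $k[[t_1^r,\dots,t_g^r]]$. On the smooth connected variety $\ov V$, a regular function with zero differential is a $p$-th power, and the vanishing of the differential can be read off from the expansion. So we may extract $p$-th roots $m-j+1$ times.
\end{proof}

\begin{proposition}\label{divisible}
Let $\phi$ be a Frobenius lift on a non-empty open set $U\subset G$ that does not extend to $G$. If $\phi$ is Lie invariant mod $p^m$ and $m\geq n(\phi)$, then $\Pol(\phi)$ is divisible by $p^{m-n(\phi)+1}$.
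\end{proposition}

\begin{proof}
Put $n=n(\phi)$. We may assume that $U$ is affine. Let $V$ be any non-empty affine open set of $G$. By Theorem \ref{main} it has a Frobenius lift $\psi$ that is Lie invariant mod $p^m$.

Suppose that $\psi\equiv\phi$ mod $p^j$ on $U\cap V$ for some $j\leq n$; this is true for $j=1$. Write $\phi=\psi_{p^{j-1}h}$ there. By Lemma \ref{powers} we have $\ov h=b^r$, where $r=p^{m-j+1}$ and $b$ is a column of rational functions. If $j<n$ then $\phi$ extends mod $p^{j+1}$, so $\ov h$ is regular on $\ov V$. By normality, so is $b$. Lift $b$ to $c\in\cO(V)^g$ and replace $\psi$ by $\psi_{p^{j-1}c^r}$. The new lift is still Lie invariant mod $p^m$, and by \eqref{firstorder} it is congruent to $\phi$ mod $p^{j+1}$.

We may therefore assume $j=n$. On $\ov V$, the divisor $\Pol(\phi)$ is then the polar divisor of $b^r$, which is divisible by $r=p^{m-n+1}$.
\end{proof}

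\begin{proof}[Proof of Theorem \ref{exact}]
Homomorphisms and translations pull invariant forms back to invariant forms, so 2) implies 1).

Assume 1). If $\phi$ did not extend to $G$, then by Proposition \ref{divisible} the non-zero divisor $\Pol(\phi)$ would be divisible by every power of $p$. So $\phi$ extends, and the extension is Lie invariant. After a translation we may assume that $F:=\phi_{/R}$ preserves the origin. Consider
$$\gamma:G\times G\to G^{\phi},\qquad\gamma(x,y)=F(x+y)-F(x)-F(y).$$
This map is trivial mod $p$, so it is given by $T=ph$ with $h\in\cO(G\times G)^g$. Since $F$ pulls invariant forms back to invariant forms, $\gamma$ pulls them back to zero. Thus $w^{\phi}(ph)\,dh=0$, and so $dh=0$. As $h$ vanishes at the origin and $R$ has characteristic zero, the expansion of $h$ at the origin is zero. Since $\ov G\times\ov G$ is integral, $h=0$. This proves 2).

On an abelian scheme every global $1$-form is invariant, so every global Frobenius lift is Lie invariant. Finally, the canonical lift is the unique lift of an ordinary abelian variety to which the Frobenius lifts \cite[Appendix, Corollary 1.2]{Messing}.
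\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Two Frobenius lifts on $A_j$ differ by a morphism $A_j\to A_j^{\phi}$ that is trivial mod $p$. Its coordinates $T$ are global functions on $A_j$, hence constants. So the two lifts differ by a translation. In particular a Frobenius lift on $A_j$ can be made to preserve the origin, and it is then unique. If such lifts existed for all $j$ they would be compatible, and $A$ would be the canonical lift. So $\nu$ is finite. We also see that, for $j<\nu$, every Frobenius lift on $A_j$ is the reduction of one on $A_{j+1}$.

Assertion 1) follows from Proposition \ref{divisible}, because $n(\phi)\leq\nu$.

For 2), cover $\widehat A$ by non-empty affine open sets $V_{\alpha}$, and choose on them Frobenius lifts $\psi^{\alpha}$ that are Lie invariant mod $p^m$. Suppose that these agree mod $p^j$ on the overlaps, where $1\leq j\leq m$; this is true for $j=1$. Put $r=p^{m-j+1}$. By Lemma \ref{powers} and \eqref{firstorder},
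$$\psi^{\beta}=(\psi^{\alpha})_{p^{j-1}h_{\alpha\beta}},\qquad \ov{h_{\alpha\beta}}=b_{\alpha\beta}^{\,r},$$
where $(b_{\alpha\beta})$ is a \v Cech cocycle with values in $\cO_{\ov A}^g$. Whenever $b_{\alpha\beta}=\ov{c_{\alpha}}-\ov{c_{\beta}}$, the lifts
\begin{equation}\label{modified}
(\psi^{\alpha})_{p^{j-1}c_{\alpha}^r}
\end{equation}
are Lie invariant mod $p^m$ and agree mod $p^{j+1}$ on the overlaps. We make this modification for $j=1,\dots,m$ in turn.

Let $j<\nu$. The $\psi^{\alpha}$ glue to a Frobenius lift on $A_j$, which is the reduction of one on $A_{j+1}$. So $(b_{\alpha\beta}^{\,r})$ is a coboundary. Since $\ov A$ is ordinary, Frobenius is injective on $H^1(\ov A,\cO)$. Hence $(b_{\alpha\beta})$ is a coboundary too, and the modification is possible.

Let $j=\nu$. As $D$ is ample, we have $H^1(\ov A,\cO(D))=0$ by \cite[\S 16]{Mumford}, and the complement $U$ of $D$ in $\widehat A$ is affine. So $b_{\alpha\beta}=\ov{c_{\alpha}}-\ov{c_{\beta}}$ for columns $c_{\alpha}\in\cO(U\cap V_{\alpha})^g$ whose reductions have poles bounded by $D$ on $\ov{V_{\alpha}}$. We pass to the lifts \eqref{modified} on the sets $U\cap V_{\alpha}$.

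Let $\nu<j\leq m$. We now work with the covering $(U\cap V_{\alpha})$ of $U$. The modification is possible because $H^1(\ov U,\cO)=0$, and it changes nothing mod $p^{\nu+1}$.

At the end the lifts glue to a Frobenius lift on $U_{m+1}$. Let $\phi$ be any Frobenius lift on $U$ with this reduction. It is Lie invariant mod $p^m$. It extends mod $p^{\nu}$, so $n(\phi)=\nu$. Its polar divisor is that of the columns $\ov{c_{\alpha}}^{\,r}$ from the step $j=\nu$, and so it is at most $p^{m-\nu+1}D$. If $D$ is prime, equality follows from 1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}]
Let $\psi$ be a Frobenius lift defined near the origin, and let $\delta_{\psi}$ be the attached operator. Write $x=vt^{-2}$, where $t=x/y$ and $v$ is a unit near the origin. Then
$$\delta_{\psi}x\equiv t^{-2p}\delta_{\psi}v-2v^pt^{-3p}\delta_{\psi}t\pmod p,$$
and this function has a pole of order at most $3p$. A Frobenius lift $\phi$ on $\widehat E$ equals $\psi_h$ on the overlap, for some $h$. Since $\epsilon x=y$, formula \eqref{firstorder} gives $\delta x\equiv\delta_{\psi}x+hy^p$ mod $p$. Here $n(\phi)=1$, and $\Pol(\phi)$ is supported at the origin, with multiplicity the pole order of $\ov h$. By Theorem \ref{sharp}, the least value of this order among lifts that are Lie invariant mod $p^m$ is $p^m$. As $y^p$ has a pole of order $3p$, the result follows.
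\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}]
Give $S=\cO(\cB)$ the Frobenius lift $c_i\mapsto c_i^p$. The projective closure of $Y$ over $S$ is a torsor under its Jacobian, which is an ordinary group. The form $\omega$ is invariant and $Y$ is an affine open set. So Theorem \ref{main} applies. An admissible point is a homomorphism $S\to R$ that respects the Frobenius lifts, and base change along it gives the first assertion.

The second assertion reduces to a finiteness statement for canonical lifts, of the kind proved in \cite{BP2}. We give a direct argument. The pencil of quadrics defining the fibre over $c$ has its singular members at $a_1,a_2,a_3$ and $\zeta=c_1/c_2$. The $j$-invariant of the fibre is that of the double cover of the line branched at these four points. It is therefore $J(\zeta)$, where $J(z)$ is a rational function over $R[1/p]$ whose poles are $a_1,a_2,a_3$.

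Let $c$ be admissible with $c_2\neq 0$, so that $\phi(\zeta)=\zeta^p$. Suppose that a non-empty open set of $Y_c$ has a Lie invariant Frobenius lift. Choose an $R$-point as origin. By Theorem \ref{exact}, the resulting elliptic curve has an isogeny of degree $p$ to its $\phi$-twist. So $(J(\zeta),J^{\phi}(\zeta^p))$ is a zero of the modular polynomial of level $p$. If this happened for infinitely many $\zeta$, it would hold identically in $z$. The modular polynomial is monic in each variable, so $J^{\phi}(z^p)$ could then have poles only at $a_1,a_2,a_3$. But it has a pole at every $p$-th root of every $\phi(a_i)$, and there are at least $2p$ such points. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psi}]
We work over $k$. For $a,b\in k$ with $b\neq 0$, put $f=x^3+ax+b$ and consider the equation
\begin{equation}\label{homog}
2fV'-f'V=\theta xf',\qquad V=\sum_nv_nx^n,\quad\theta\in k.
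\end{equation}
Its coefficient of $x^{s-1}$ reads
$$2sb\,v_s+(2s-3)a\,v_{s-1}+(2s-9)v_{s-3}=\begin{cases}a\theta&\text{if }s=2,\\ 3\theta&\text{if }s=4,\\ 0&\text{otherwise.}\end{cases}$$
This is the homogeneous part of the system in \cite[\S 4]{B1}, with $a,b$ in place of $a^p,b^p$. For $n<p$ it expresses $v_n$ as a linear form in $v_0$ and $\theta$. By definition, $\Psi(a,b)$ is a power of $b$ times the determinant of the two forms $v_{(p+5)/2}$ and $v_{(p+7)/2}$. By \cite[Proposition 4.3]{B1}, $\Psi$ is a homogeneous polynomial of degree $p+11$ if $p\equiv 1$ mod $4$, and of degree $p+5$ otherwise.

As observed in \cite[Proposition 4.2]{B1}, the coefficient $2s-9$ vanishes for $s=(p+9)/2$. It follows that $\Psi(a,b)=0$ if and only if \eqref{homog} has a solution $(V,\theta)\neq(0,0)$ with $\deg V\leq(p+3)/2$. When $\Delta(a,b)\neq 0$, equation \eqref{homog} is equivalent to
$$d\xi=\theta\,\frac{dx}{y},\qquad\text{where }\ \xi=\frac{V+\theta x}{y},$$
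on the curve $y^2=f$. There are three cases.

Suppose $(\Delta H)(a,b)\neq 0$, and let $(V,\theta)$ be a solution within the degree bound. The form $dx/y$ is not exact, so $\theta=0$ and $\xi$ is a $p$-th power. Its finite poles are at most simple, so it has none. Its pole at infinity has order at most $p$. So its $p$-th root has at most one simple pole, and is therefore constant. Since $\xi$ is odd in $y$, we get $\xi=0$. Hence $\Psi(a,b)\neq 0$.

Suppose $\Delta(a,b)=0$, and write $f=(x-e_1)^2(x-e_2)$. Then $\theta=0$ and $V=(x-e_1)(x-e_2)^{(p+1)/2}$ give a solution.

Suppose $H(a,b)=0$ and $\Delta(a,b)\neq 0$. Then $f^{(p-1)/2}=W'$ for a polynomial $W$ of degree at most $2p$. As in the proof of \cite[Theorem 3.1]{B1}, add to $W$ a linear combination of $1,x^p,x^{2p}$ so that it vanishes at the roots of $f$. Then $W$ is divisible by $f^{(p+1)/2}$. The function $\xi=W/y^p$ satisfies $d\xi=dx/y$, and $y\xi=W/f^{(p-1)/2}$ is a polynomial of degree at most $(p+3)/2$. This gives a solution with $\theta=1$.

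Thus $\Psi$ mod $p$ is non-zero, and it vanishes at every zero of $\Delta H$ with $z_6\neq 0$. The polynomial $\Delta H$ mod $p$ has degree $p+11$, has no repeated factor, and is divisible by $z_6$ exactly when $p\equiv 3$ mod $4$. Comparing degrees gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barcau} M. Barcau, \emph{Isogeny covariant differential modular forms and the space of elliptic curves up to isogeny}, Compositio Math. 137 (2003), 237--273.

\bibitem{BV} F. Beukers and M. Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021); arXiv:1903.11155.

\bibitem{book} A. Buium, \emph{Arithmetic Differential Equations}, Math. Surveys and Monographs 118, Amer. Math. Soc., 2005.

\bibitem{B1} A. Buium, \emph{Lie invariant Frobenius lifts and deformation of the Hasse polynomial}, arXiv:1805.09636.

\bibitem{B2} A. Buium, \emph{Lie invariant Frobenius lifts on linear algebraic groups}, arXiv:1808.01289.

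\bibitem{BP1} A. Buium and E. Previato, \emph{Arithmetic Euler top}, J. Number Theory 173 (2017); arXiv:1606.02180.

\bibitem{BP2} A. Buium and E. Previato, \emph{The Euler top and canonical lifts}, J. Number Theory 190 (2018); arXiv:1708.02558.

\bibitem{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II} (SGA 3), Lecture Notes in Math. 152, Springer, 1970.

\bibitem{Katz1} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{Katz2} N. Katz, \emph{Internal reconstruction of unit-root $F$-crystals via expansion coefficients}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 245--285.

\bibitem{Messing} W. Messing, \emph{The Crystals Associated to Barsotti--Tate Groups: with Applications to Abelian Schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem{Mumford} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

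\bibitem{Serre} J.-P. Serre, \emph{Congruences et formes modulaires}, S\'eminaire Bourbaki 1971/72, exp. 416.

\bibitem{Silverman} J. Silverman, \emph{The Arithmetic of Elliptic Curves}, Graduate Texts in Math. 106, Springer, 1986.

\bibitem{SB} J. Stienstra and F. Beukers, \emph{On the Picard--Fuchs equation and the formal Brauer group of certain elliptic $K3$-surfaces}, Math. Ann. 271 (1985), 269--304.

\end{thebibliography}

\end{document}
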